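\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Tss}{T_{\mathrm{ss}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
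\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Formulas for monodromy via links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stapledon used weighted Ehrhart theory to compute the equivariant refined limit mixed Hodge numbers of a family of non-degenerate hypersurfaces, and the Jordan normal form of the monodromy of a convenient non-degenerate singularity. We give a short proof of both formulas. It rests on one local computation, the cohomology of the link of a torus orbit. This computation takes the place of tropical geometry, the motivic nearby fiber and intersection cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We start with the most concrete of the statements to be proved. Let $f\in\C[x_1,\ldots,x_n]$ vanish at the origin and be convenient and non-degenerate there. Varchenko \cite{Var} read off the eigenvalues of the monodromy of the \define{Milnor fiber} from the Newton polyhedron of $f$. Stapledon \cite{Sta} found the whole Jordan normal form. Write $J_{k,\alpha}$ for the number of blocks of size $k$ with eigenvalue $\alpha$.

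\begin{ntheorem}[Corollary~\ref{c:jordan}; {\cite[Corollary~6.22]{Sta}}]
We have
\[
\sum_\alpha J_{k,\alpha}\,\alpha=\sum_{\dim Q+2i=n-k}\tilde l_{Q,i}\,\big(l^*(\Delta_Q,\nu_0;1)+l^*(Q;1)\big),
\]
where $Q$ runs over the bounded faces of the Newton polyhedron, including the empty one. All coefficients on the right are non-negative.
\end{ntheorem}

Here $\Delta_Q$ is the pyramid over $Q$ with apex $0$, the terms $l^*$ are weighted counts of lattice points, and the integers $\tilde l_{Q,i}$ come from a local $h$-polynomial. Behind this result stands the central formula of \cite{Sta}, which concerns a degenerating family of hypersurfaces.

\begin{ntheorem}[Theorem~\ref{t:main}; {\cite[Theorem~5.7]{Sta}}]
Let $X^\circ$ be a sch\"on hypersurface in an $n$-dimensional torus over $\C(t)$, with $n$-dimensional Newton polytope $P$ and convex height function $\nu$. Its equivariant refined limit Hodge--Deligne polynomial satisfies
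\[
uvw^2E(X^\circ_\infty,\hat\mu;u,v,w)=(uvw^2-1)^n+(-1)^{n+1}h^*(P,\nu;u,v,w).
\]
\end{ntheorem}

The original proof has several layers. The motivic nearby fiber is computed from the tropical variety and a normal crossings model, and is converted to Hodge numbers by a theorem of Denef and Loeser. The variable $w$ is recovered from a sum-over-strata formula for intersection cohomology in families \cite{KSGeom}, which depends on the decomposition theorem. These are combined with a $\chi_y$-genus formula from \cite{MTInf} and with identities of mixed Ehrhart theory. For the Milnor fiber, a further motivic formula is imported from \cite{MTMil}.

Some of these layers have been reworked. T.~Saito and Takeuchi \cite{ST} removed the tropical geometry from the first step, using a smooth subdivision of the normal fan of the polyhedron above $\nu$; they still quote \cite[Theorem~5.7]{Sta}. M.~Saito \cite{SaDes} gave a complete proof of the motivic formula for the Milnor fiber, and stressed the difficulty that the coordinate hyperplanes cause when one descends from a resolution. Jung, Kim, M.~Saito and Yoon \cite{JKSY} recently combined his theorem with intersection complexes of toric varieties to compute spectral pairs. If eigenvalues are ignored, there is a proof without intersection cohomology \cite[Section~5]{KSGeom}. It combines the tropical formula, a Danilov--Khovanski\u{\i} type algorithm and the combinatorics of \cite{KSComb}.

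Our proof uses ordinary cohomology instead of compact supports, and does not resolve the degeneration. Near an orbit of codimension $c$ in any toric variety, the open torus has the cohomology of $(\C^*)^c$, with Hodge polynomial $(1-uv)^c$. The same holds on a transverse hypersurface (Lemma~\ref{l:link}). We apply this observation three times.
\begin{enumerate}
\item On the general fiber, it turns Poincar\'e duality into the recursion that defines Stanley's $g$-polynomial. This gives the purity for which intersection cohomology was needed.
\item On the special fiber, together with the Wang sequence, it turns the limit Hodge polynomial into the sum that defines the $h$-polynomial of a subdivision.
\item Over the origin of $\C^n$, it computes the Hodge polynomial of the Milnor fiber. The coordinate hyperplanes contribute only a contractible factor.
\end{enumerate}
The lattice points enter through a single Euler characteristic computation, which we include.

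Several ingredients are old. The plan of combining a $\chi_y$-genus with duality and the weak Lefschetz theorem is due to Danilov and Khovanski\u{\i} \cite{DK}, as is Lemma~\ref{l:chi} without the group action. The induction in Lemma~\ref{l:pure} is Stanley's argument for acceptable functions \cite{Stan}. For a constant family the formula is due to Batyrev and Borisov \cite{BB} and Borisov and Mavlyutov \cite{BM}, and was reproved combinatorially in \cite{StaRep}. The local product structure in Lemma~\ref{l:link} is standard; see \cite{SaInt} for its use with intersection complexes, and \cite{MS} for the relation between duality of toric Hodge modules and Ehrhart reciprocity. Our contribution is to obtain the purity, the degeneration formula and the Milnor fiber formula from this one lemma, directly on the singular toric varieties.

No result of \cite{Sta} is used. We rely on the standard formalism of mixed Hodge modules and on basic toric geometry. For the Milnor fiber we also quote two published facts, as the original proof does: the description of the weight filtration by monodromy, and the symmetry and unimodality of local $h$-polynomials. The identity in the Grothendieck ring of varieties \cite[Theorem~3.2]{Sta} is bypassed, and we do not reprove it.

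\subsection{Organization of the paper}
Section~\ref{s:hodge} collects the Hodge theory. Section~\ref{s:toric} contains the computation of links and its consequence for families. Section~\ref{s:comb} defines the combinatorial invariants. The formula for families is proved in Section~\ref{s:hyper}, and the Milnor fiber is treated in Section~\ref{s:milnor}.

\medskip
\noindent{\it Notation and conventions.}
The class $[c]\in\Q/\Z$ also denotes the root of unity $e^{2\pi\sqrt{-1}c}$. All polynomials have coefficients in $\Z[\Q/\Z]$. We put $\LL=uvw^2$, and $\vee$ is the ring involution that inverts $u$, $v$, $w$ and every root of unity. The empty set is a face of every polytope and a cell of every subdivision, and has dimension $-1$. Monodromy $T=\Tss T_u$ acts on cohomology by pullback along counterclockwise transport, as in \cite{Sta}.

\section{Hodge theory of degenerations}\label{s:hodge}

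This section fixes notation and states the general facts that we need. References are \cite{PS}, \cite{SaMHM} and \cite{SZ}.

\subsection{Hodge polynomials}
For a mixed Hodge structure $H$ with an automorphism of finite order, let
\[
e(H)=\sum_{p,q,\alpha}\dim(\Gr_F^p\Gr^W_{p+q}H_\C)_\alpha\;\alpha\,u^pv^q,
\]
where the subscript denotes an eigenspace. Let $\cH$ be an admissible variation of mixed Hodge structure on a punctured neighborhood of $0\in\C$. It has a limit mixed Hodge structure $\cH_\infty$ with automorphism $\Tss$, and we set
\[
e(\cH)=\sum_r w^r\,e\big((\Gr^W_r\cH)_\infty\big).
\]
The functors involved are exact. Hence $e$ is additive, and $e(\cH)|_{w=1}=e(\cH_\infty)$. Dualizing applies $\vee$ to $e(\cH)$, and twisting by $\Q(-1)$ multiplies it by $\LL$. For graded objects and complexes, $e$ is the alternating sum over cohomological degrees.

For a complex variety $V$ with an automorphism of finite order, put $E(V)=e(H^*_c(V))$. A variety $X$ over $\C(t)$ is a family over a punctured Zariski neighborhood of $0$. The cohomology groups of its fibers form admissible variations $\cH^k(X)$ and $\cH^k_c(X)$. The \define{equivariant refined limit Hodge--Deligne polynomial} is $E(X)=e(\cH^*_c(X))$, written $E(X_\infty,\hat\mu;u,v,w)$ in \cite{Sta}. For smooth $X$, Poincar\'e duality gives
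\begin{equation}\label{e:poincare}
e(\cH^*(X))=\LL^{\dim X}E(X)^\vee .
\end{equation}

\subsection{Nearby cycles and links}
We work with complexes of mixed Hodge modules \cite[Section~4]{SaMHM}, and all functors are derived. They lift the corresponding functors on constructible complexes, and a morphism is an isomorphism if it is one on the underlying complexes. So smooth and proper base change, the K\"unneth formula and the long exact sequence of an open subset all respect Hodge structures. By naturality they also respect automorphisms.

Let $t$ be a function on a variety $\cX$, let $x\in t^{-1}(0)$, and let $K$ be a complex of mixed Hodge modules on $\{t\neq0\}$. Choose $d$ with $\Tss^d=1$ on the nearby cycles $\psi_tK$. Make the base change $t=s^d$, let $K'$ be the pullback of $K$, and let $j$ be the inclusion of $\{s\ne0\}$. The nearby cycles are unchanged, their monodromy is now unipotent, and $\Tss$ is induced by the deck transformation
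\[
\tau\colon s\mapsto e^{-2\pi\sqrt{-1}/d}s
\]
(see \cite[Section~1]{DS}). With $N$ the logarithm of the unipotent monodromy, the \define{Wang sequence}
\[
\cdots\to H^k(j_*K')_x\to H^k(\psi_tK)_x\xrightarrow{\ N\ }H^k(\psi_tK)_x(-1)\to\cdots
\]
is a $\tau$-equivariant exact sequence of mixed Hodge structures \cite[2.23--2.24]{SaMHM}. Therefore
\begin{equation}\label{e:wang}
e\big((j_*K')_x\big)=(1-uv)\,e\big((\psi_tK)_x\big).
\end{equation}
We need two cases. If $\cX$ is a neighborhood of $0$ in $\C$ and $K$ is the direct image of $\Q$ from a family $X$, then $H^k(\psi_tK)_0=\cH^k(X)_\infty$. If $\cX=\C^n$, $t=f$ and $K=\Q$, then $H^k(\psi_tK)_0$ is the cohomology of the Milnor fiber with Steenbrink's mixed Hodge structure.

\section{Toric geometry}\label{s:toric}

\subsection{The link of an orbit}
Let $Y$ be a toric variety with torus $\T$, and let $Z$ be an effective Cartier divisor in an open subset of $Y$. We call $Z$ \define{transverse} at a point of an orbit $O$ if the scheme $Z\cap O$ is a smooth divisor in $O$ at that point. Let $U\subseteq Y$ be a non-empty $\T$-stable open set, and let $j\colon Z\cap U\to Z$ be the inclusion. Write $U_O$ for the union of the orbits in $U$ whose closure contains $O$.

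\begin{lemma}\label{l:link}
Transversality is a Zariski open condition on $Z$. If it holds along $Z\cap O$, then $(j_*\Q)|_{Z\cap O}$ is the pullback from a point of a complex $C$ with
\[
e(C)=e(H^*(U_O))/(1-uv)^{\dim O}.
\]
Translations that preserve $Z$ act trivially on $H^*(C)$. For $U=\T$ we have $e(C)=(1-uv)^{\codim O}$.
\end{lemma}

\begin{proof}
The orbits whose closure contains $O$ form an open set $Y'\times O$, where $Y'$ is an affine toric variety with a fixed point $o$ \cite[Section~2.1]{Ful}. In it, $U_O=U'\times O$ for an open set $j'\colon U'\hookrightarrow Y'$. At a transverse point of $Z\cap O$, a local equation of $Z$ has non-zero differential along $O$. By the Jacobian criterion, the projection $p\colon Z\to Y'$ is smooth near that point. Its restrictions over the orbits of $Y'$ are then smooth too, which proves openness.

By smooth base change, $j_*\Q=p^*j'_*\Q$ near $Z\cap O=p^{-1}(o)$. So we may take $C=(j'_*\Q)_o$. A one-parameter subgroup contracts $Y'$ to $o$ and preserves $U'$. Hence the restriction $H^*(U')\to H^*(C)$ is an isomorphism, and the K\"unneth formula gives $e(C)$. Finally, translations act on $U'$ through a connected group.
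\end{proof}

\begin{remark}\label{r:lefschetz}
We recall the weak Lefschetz theorem \cite[Section~3]{DK}, whose proof is now immediate. Let $V\subseteq\T$ be a non-degenerate hypersurface whose Newton polytope has dimension $n=\dim\T$. Then
\[
H^k(\T,V)=0\qquad\text{for }k\ne n.
\]
For $k>n$ this holds because $\T$ and $V$ are affine. For $k<n$, let $Z$ be the closure of $V$ in the toric variety $Y$ of the polytope. The complex $j_*\Q_\T$ restricts on $Z$ to $j_*\Q_V$, since both are locally pulled back from $Y'$. Thus $H^k(\T,V)=H^k_c(Y\smallsetminus Z,j_*\Q_\T)$. This vanishes by Artin's theorem \cite[4.1]{BBD}, as $Y\smallsetminus Z$ is affine and $j_*\Q_\T[n]$ is perverse.
\end{remark}

\subsection{Sch\"on families}\label{s:schon}
Let $M=\Z^n$ and $\T=\Spec\C[M]$. Consider a hypersurface
\[
X^\circ=\{f=0\},\qquad f=\sum_m a_m(t)x^m\in\C(t)[M],
\]
whose Newton polytope $P$ has dimension $n$. The lower convex hull of the points $(m,\ord_ta_m)$ is the graph of a function $\nu\colon P\to\R$. Its domains of linearity and their faces form a lattice subdivision $\cS$ of $P$.

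For a non-empty cell $F$, let $f_F=\sum c_mx^m$, where $m$ runs over the points of $F$ with $\ord_ta_m=\nu(m)$, and $c_m$ is the coefficient of $t^{\nu(m)}$ in $a_m$. Let $M_F\subseteq M$ be the sublattice parallel to $F$. Up to a monomial, $f_F$ lies in $\C[M_F]$, and defines a hypersurface $V_F$ in a torus of dimension $\dim F$. This hypersurface is preserved by the translation
\[
\tau\colon x^m\mapsto e^{-2\pi\sqrt{-1}\,\nu_F(m)}x^m,
\]
where $\nu_F$ is the linear part of $\nu|_F$. The initial degenerations of $X^\circ$ are products of the $V_F$ with tori. So $X^\circ$ is \define{sch\"on} exactly when every $V_F$ is smooth, and we assume this from now on. For a non-empty face $Q$ of $P$, the terms of $f$ supported on $Q$ define a sch\"on family $X_Q^\circ$ in a torus of dimension $\dim Q$, with data $(Q,\nu|_Q)$.

\begin{proposition}\label{p:sums}
The general fiber of $X^\circ$ is non-degenerate, and
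\begin{align}
e(\cH^*(X^\circ))&=\sum_{\emptyset\neq Q\subseteq P}(1-\LL)^{n-\dim Q}E(X_Q^\circ),\label{e:general}\\
e(\cH^*(X^\circ))|_{w=1}&=\sum_{\emptyset\ne F\in\cS}(1-uv)^{n-\dim F}E(V_F).\label{e:special}
\end{align}
\end{proposition}

\begin{proof}
Clear denominators, so that $a_m\in\C[t^{\pm1}]$. Choose $d$ as in Section~\ref{s:hodge}, and divisible enough that every $d\nu_F$ is integral on $M_F$. Let $Y$ be the toric variety of the polyhedron
\[
\Gamma=\{(m,h)\in P\times\R\mid h\ge d\nu(m)\},
\]
with torus $\T\times\C^*$, and let $s$ be the last coordinate. The map $s\colon Y\to\C$ is proper. We view $f(s^d,x)$ as a section of the line bundle of $\Gamma$, with zero divisor $Z$. The deck transformation $\tau$ is a translation preserving $Z$.

The orbits in $s^{-1}(0)$ correspond to the bounded faces of $\Gamma$, which are the graphs of $d\nu$ over the non-empty cells $F$. Projection identifies the lattice of such a face with $M_F$. It identifies the intersection of $Z$ and the orbit with $V_F$, compatibly with $\tau$. Thus $Z$ is transverse along $Z_0=Z\cap s^{-1}(0)$.

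Take $U=\T\times\C^*$. By proper base change, the left side of \eqref{e:wang} is $e(H^*(Z_0,j_*\Q))$. Since $Z_0$ is compact, this is the sum of the compactly supported contributions of its strata $V_F$. By Lemma~\ref{l:link} it equals
\[
\sum_{F\ne\emptyset}(1-uv)^{n+1-\dim F}E(V_F).
\]
Dividing by $1-uv$ gives \eqref{e:special}.

Over $s\neq0$ we have $Y=Y_P\times\C^*$, where $Y_P$ is the toric variety of $P$. By openness and properness, $Z$ is transverse over a neighborhood of $s=0$. The map $s\mapsto t$ is \'etale on $\C^*$. So the zero divisor of $f$ in $Y_P\times\cB$ is transverse, for a small punctured Zariski neighborhood $\cB$ of $t=0$. Its strata are the $X_Q^\circ$, whose general fibers are smooth by generic smoothness. This divisor is proper over $\cB$. Pushing $j_*\Q$ forward to $\cB$, one stratum at a time, and applying Lemma~\ref{l:link} gives \eqref{e:general}.
\end{proof}

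\section{The combinatorics of subdivisions}\label{s:comb}

We need little beyond the definitions, which are those of \cite{Stan}, \cite{KSComb} and \cite[Section~4]{Sta}.

\subsection{Local parts}
For faces $G\subseteq F$ of a polytope, the \define{$g$-polynomial} $g(G,F;z)$ depends only on the poset $[G,F]$. It equals $1$ if $G=F$. Otherwise it is the unique polynomial of degree less than $(\dim F-\dim G)/2$ with
\begin{equation}\label{e:g}
z^{\dim F-\dim G}g(G,F;z^{-1})=\sum_{G\subseteq H\subseteq F}(z-1)^{\dim F-\dim H}g(G,H;z).
\end{equation}
By triangularity, any family $(a_Q)$ indexed by the faces of a polytope can be written uniquely as
\[
a_Q=\sum_{R\subseteq Q}l_R\,g(R,Q;z).
\]
We call the $l_R$ its \define{local parts} with respect to $z$. In \cite{Sta} they are defined by an alternating sum of $g$-polynomials of dual intervals. The two descriptions agree by \cite[Corollary~8.3]{Stan}.

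Let $\cS$ be a subdivision of a polytope $P$, and let $G$ be a cell. The \define{$h$-polynomial} of its link is defined by
\begin{equation}\label{e:h}
z^{\dim P-\dim G}h(\lk_\cS G;z^{-1})=\sum_{G\subseteq F\in\cS}(z-1)^{\dim P-\dim F}g(G,F;z).
\end{equation}
The \define{local $h$-polynomials} $l_Q(\cS,G;z)$ are the local parts of the family $Q\mapsto h(\lk_{\cS|_Q}G;z)$, taken to be zero when $G\not\subseteq Q$.

\subsection{Weighted invariants}
Let $(P,\nu)$ and $\cS$ be as in Section~\ref{s:schon}. We keep the name $\nu$ for its restrictions. Put $\phi(0)=1$ and $\phi(k)=\sum_{m\in kP\cap M}[k\nu(m/k)]$ for $k\geq1$. The \define{weighted $h^*$-polynomial} is
\[
h^*(P,\nu;u)=(1-u)^{\dim P+1}\sum_{k\ge0}\phi(k)u^k,
\]
and is $1$ for the empty polytope. Its local parts with respect to $u$ are the \define{local weighted $h^*$-polynomials} $l^*(Q,\nu;u)$. We omit $\nu$ when it is zero. For a cell $F$ we abbreviate
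\[
\lambda_F=v^{\dim F+1}\,l^*(F,\nu;uv^{-1}).
\]

\begin{definition}\label{d:mixed}
The mixed invariants of $(P,\nu)$ are
\begin{align*}
l^*(P,\nu;u,v)&=\sum_{F\in\cS}\lambda_F\,l_P(\cS,F;uv),\\
h^*(P,\nu;u,v,w)&=\sum_{Q\subseteq P}w^{\dim Q+1}\,l^*(Q,\nu;u,v)\,g(Q,P;\LL).
\end{align*}
\end{definition}

\section{Families of hypersurfaces}\label{s:hyper}

We keep the notation of Section~\ref{s:schon}. Define $A_Q(u,v,w)$ for faces $Q$, and $B_F(u,v)$ for cells $F$, by $A_\emptyset=B_\emptyset=1$ and
\begin{equation}\label{e:AB}
\begin{aligned}
\LL\,E(X_Q^\circ)&=(\LL-1)^{\dim Q}-(-1)^{\dim Q}A_Q,\\
uv\,E(V_F)&=(uv-1)^{\dim F}-(-1)^{\dim F}B_F.
\end{aligned}
\end{equation}
The formula for families now reads as follows.

\begin{theorem}\label{t:main}
For every sch\"on family, $A_P=h^*(P,\nu;u,v,w)$.
\end{theorem}

We prepare the proof with three lemmas. Dualizing \eqref{e:AB} and using \eqref{e:poincare} gives
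\begin{equation}\label{e:relative}
(-1)^n\,\LL^nA_P^\vee=(1-\LL)^n-e(\cH^*(X^\circ)).
\end{equation}

\begin{lemma}\label{l:recip}
We have
\begin{align}
\LL^{n+1}A_P^\vee&=\sum_{Q\subseteq P}(\LL-1)^{n-\dim Q}A_Q,\label{e:recip1}\\
(uv)^{n+1}A_P^\vee|_{w=1}&=\sum_{F\in\cS}(uv-1)^{n-\dim F}B_F.\label{e:recip2}
\end{align}
\end{lemma}

\begin{proof}
Substitute \eqref{e:AB} into \eqref{e:general}. Since $\sum_{Q\ne\emptyset}(-1)^{\dim Q}=1$, we get
\[
\LL\,e(\cH^*(X^\circ))=(1-\LL)^n-(-1)^n\sum_{Q\neq\emptyset}(\LL-1)^{n-\dim Q}A_Q.
\]
Now \eqref{e:relative} gives \eqref{e:recip1}; the leftover term $(\LL-1)^{n+1}$ is the term of the empty face. The non-empty cells of $\cS$ also have Euler characteristic $1$, so the same computation turns \eqref{e:special} into \eqref{e:recip2}.
\end{proof}

Let $L_Q$ be the local parts of $(A_Q)$ with respect to $\LL$.

\begin{lemma}\label{l:pure}
Each $L_Q$ satisfies $L_Q=\LL^{\dim Q+1}L_Q^\vee$, is homogeneous of degree $\dim Q+1$ in $w$, and has non-negative coefficients.
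\end{lemma}

\begin{proof}
This is clear for $L_\emptyset=1$. By induction, we may assume it for the proper faces of $P$ and prove it for $P$. Expand both sides of \eqref{e:recip1} in local parts, using \eqref{e:g} on the right. The result is
\[
\sum_{Q\subseteq P}\big(\LL^{\dim Q+1}L_Q^\vee-L_Q\big)\,\LL^{n-\dim Q}g(Q,P;\LL^{-1})=0.
\]
The terms with $Q\ne P$ vanish, so $L_P=\LL^{n+1}L_P^\vee$.

By \eqref{e:relative} and Remark~\ref{r:lefschetz}, we have $\LL^nA_P^\vee=e(\cH)$, where $\cH$ is the variation with fibers $H^n(\T,X^\circ_t)$. So $A_P$ has non-negative coefficients. The groups $H^{n-1}(X_t^\circ)$ and $H^n(\T)$ have weights at least $n-1$, because the varieties are smooth. Hence so does $\cH$, and $\deg_wA_P\le n+1$.

For $Q\neq P$, the degree bound on $g$ gives $\deg_w\big(L_Q\,g(Q,P;\LL)\big)<n+1$. Therefore $\deg_wL_P\le n+1$. The symmetry of $L_P$ exchanges the degrees $r$ and $2(n+1)-r$ in $w$, so only the degree $n+1$ occurs. Thus $L_P$ is the part of $A_P$ of degree $n+1$ in $w$, and is non-negative.
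\end{proof}

In the next two statements, $V_F$ may be any non-degenerate complex hypersurface with Newton polytope $F$, and $\nu$ any affine function on $F$ that is integral on the support of $f_F$. The translation $\tau$ is defined as before. The following lemma is due to Matsui and Takeuchi \cite[Theorem~2.7]{MTInf}, extending \cite[Section~4]{DK}.

\begin{lemma}\label{l:chi}
We have $B_F(u,1)=h^*(F,\nu;u)$.
\end{lemma}

\begin{proof}
We may take $F$ to be full-dimensional, of dimension $n\ge1$. Divide $f_F$ by a monomial and subtract an integer from $\nu$, so that $\nu$ is linear and $\tau$ fixes $f_F$. Let $Y$ be a smooth projective toric variety whose fan refines the normal fan of $F$. Let $D$ be its boundary and $Z$ the closure of $V_F$. Then $Z$ is transverse to all orbits, so it is a normal crossings compactification of $V_F$.

Write $\chi$ for the $\tau$-equivariant Euler characteristic of a coherent sheaf. For $k\ge0$, the bundle $\cO_Y(kZ)$ has no higher cohomology, and its sections have the basis $x^m/f_F^k$ with $m\in kF$ \cite[Sections~3.4--3.5]{Ful}. Hence $\chi(\cO_Y(kZ))^\vee=\phi(k)$, where $\phi$ is formed from $(F,\nu)$, and
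\[
\chi\big(\cO_Z((k+1)Z)\big)^\vee=\phi(k+1)-\phi(k).
\]
Invariant vector fields trivialize $T_Y(-\log D)$. With $\Theta=T_Z(-\log D)$, this gives an equivariant exact sequence
\[
0\to\Theta\to\cO_Z^{\,n}\to\cO_Z(Z)\to0.
\]
It follows that $\Omega_Z^{n-1-p}(\log D)=\bigwedge^p\Theta\otimes\cO_Z(Z)$. It also follows that, in equivariant $K$-theory,
\[
\sum_p(-u)^p\,\big[{\textstyle\bigwedge^p}\Theta\big]=(1-u)^n\sum_{k\ge0}u^k\,[\cO_Z(kZ)].
\]
By Deligne's description of the Hodge filtration \cite[3.2]{Del} and Poincar\'e duality,
\begin{align*}
E(V_F)|_{v=1}&=\sum_p(-1)^{n-1-p}\,\chi\big(\Omega_Z^{n-1-p}(\log D)\big)^\vee u^p\\
&=(-1)^{n-1}(1-u)^n\sum_{k\ge0}\big(\phi(k+1)-\phi(k)\big)u^k.
\end{align*}
Multiplying by $u$ gives $(u-1)^n-(-1)^nh^*(F,\nu;u)$, as required.
\end{proof}

\begin{corollary}\label{c:constant}
We have $B_F=\sum_{G\subseteq F}\lambda_G\,g(G,F;uv)$. Each $\lambda_G$ has non-negative coefficients and satisfies $\lambda_G=(uv)^{\dim G+1}\lambda_G^\vee$.
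\end{corollary}

\begin{proof}
If $f_F=\sum c_mx^m$, consider the sch\"on family $\sum c_mt^{\nu(m)}x^m=0$. After the base change $t=s^d$, a monomial change of coordinates makes it constant with fiber $V_F$, and its monodromy is $\tau$. The same holds on every face $G$ of $F$. So for this family $A_G=B_G(uw,vw)$.

By Lemma~\ref{l:pure}, the local part of $(B_G)$ at $G$, with respect to $uv$, is non-negative, has the stated symmetry, and is homogeneous of degree $\dim G+1$ in $u$ and $v$. By Lemma~\ref{l:chi}, its value at $v=1$ is $l^*(G,\nu;u)$. Hence it equals $\lambda_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Insert Corollary~\ref{c:constant} into \eqref{e:recip2}. By \eqref{e:h},
\[
(uv)^{n+1}A_P^\vee|_{w=1}=\sum_{G\in\cS}\lambda_G\,(uv)^{n-\dim G}\,h\big(\lk_\cS G;(uv)^{-1}\big).
\]
Apply $\vee$, multiply by $(uv)^{n+1}$ and use the symmetry of $\lambda_G$. This gives
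\[
A_P|_{w=1}=\sum_{G\in\cS}\lambda_G\,h(\lk_\cS G;uv).
\]
The same holds for every face $Q$ in place of $P$. Taking local parts with respect to $uv$, we obtain $L_Q|_{w=1}=l^*(Q,\nu;u,v)$. By Lemma~\ref{l:pure}, $L_Q=w^{\dim Q+1}l^*(Q,\nu;u,v)$. So the expansion $A_P=\sum_QL_Q\,g(Q,P;\LL)$ is exactly Definition~\ref{d:mixed}.
\end{proof}

\section{Application to the monodromy of Milnor fibers}\label{s:milnor}

Let $f\in\C[x_1,\ldots,x_n]$ vanish at the origin, and let $\Gamma_f$ be the complex of bounded faces of its Newton polyhedron. We assume that $f$ is \define{convenient}, meaning that $\Gamma_f$ meets every coordinate axis. We also assume that $f$ is \define{non-degenerate}, meaning that the part $f_Q$ of $f$ supported on $Q$ defines a smooth hypersurface in $(\C^*)^n$ for each non-empty $Q\in\Gamma_f$. The singularity is then isolated, so the reduced cohomology of the Milnor fiber $F_0$ is concentrated in degree $n-1$ \cite{Mil}.

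\subsection{The Hodge numbers}
For $Q\in\Gamma_f$, let $\Delta_Q$ be the convex hull of $Q$ and $0$; thus $\Delta_\emptyset=\{0\}$. Let $\nu_0$ be the function that is affine on each $\Delta_Q$, equal to $1$ at the origin and to $0$ on $Q$. We call the polytopes $Q$ and $\Delta_Q$ cells. They carry the hypersurfaces
\[
V_Q=\{f_Q=0\},\qquad V_{\Delta_Q}=\{f_Q=1\},
\]
in tori of dimension $\dim Q$ and $\dim Q+1$, with $\tau$ defined by $\nu_0$. The second is smooth by Euler's relation, so Corollary~\ref{c:constant} applies to all cells. Let $c(F)$ be the dimension of the smallest coordinate subspace containing a cell $F$.

The next formula is the Hodge realization of \cite[Theorem~4.3]{MTMil}; compare \cite[Theorem~1]{SaDes}.

\begin{proposition}\label{p:milnor}
We have
\[
e(H^*(F_0))=\sum_{F\neq\emptyset}(1-uv)^{c(F)-\dim F}E(V_F).
\]
\end{proposition}

\begin{proof}
Take $d$ sufficiently divisible. Let $\Gamma\subseteq\R^{n+1}$ be the Newton polyhedron of $f-s^d$, let $Y$ be its toric variety, and let $Z$ be the zero divisor of the section $f-s^d$. The map $Y\to\C^n\times\C$ is proper.

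A non-negative covector with last entry $0$ is minimized on a face $\Gamma\cap(\R^I\times\R)$, where $I$ is the set of its vanishing entries among the first $n$. Hence the map is an isomorphism over $U=\C^n\times\C^*$, and the orbits in $U$ correspond to these faces.

The orbits over the origin correspond to the bounded faces of $\Gamma$, which are the graphs of $d\nu_0$ over the non-empty cells $F$. As in Proposition~\ref{p:sums}, $Z$ meets the orbit $O$ of $F$ transversally in $V_F$. The orbit indexed by $I$ has $O$ in its closure exactly when $F\subseteq\R^I$. Therefore
\[
U_O\cong\C^{\,n-c(F)}\times(\C^*)^{c(F)+1}.
\]
The map $Z\to\{f=s^d\}$ is proper, and is an isomorphism over $s\ne0$. By proper base change and Lemma~\ref{l:link}, the left side of \eqref{e:wang} is $\sum_F(1-uv)^{c(F)+1-\dim F}E(V_F)$. Divide by $1-uv$.
\end{proof}

Radial projection maps $\Gamma_f$ to a regular rational subdivision of the standard $(n-1)$-simplex. Write $l_Q(z)$ for the local $h$-polynomial of the image of $Q$ in this subdivision. By \cite[Theorem~6.1]{KSComb}, its coefficients are non-negative and unimodal, and $l_Q(z)=z^{n-1-\dim Q}l_Q(z^{-1})$. Equivalently,
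\begin{equation}\label{e:strings}
l_Q(z)=\sum_{0\le 2i\le n-1-\dim Q}\tilde l_{Q,i}\,z^i(1+z+\cdots+z^{n-1-\dim Q-2i})
\end{equation}
for integers $\tilde l_{Q,i}\geq0$. Our formulas use only the symmetry. Unimodality gives the sign of the $\tilde l_{Q,i}$.

\begin{theorem}[{\cite[Theorem~6.20]{Sta}}]\label{t:milnor}
We have
\[
uv\,e\big(\widetilde H^{n-1}(F_0)\big)=\sum_{Q\in\Gamma_f}\big(\lambda_{\Delta_Q}+uv\,\lambda_Q\big)\,l_Q(uv).
\]
The terms $\lambda_Q$ involve only the eigenvalue $1$, and the terms $\lambda_{\Delta_Q}$ only the other eigenvalues.
\end{theorem}

\begin{proof}
Put $z=uv$. For $Q\subseteq R$ in $\Gamma_f$ we have
\[
g(\Delta_Q,\Delta_R;z)=g(Q,R;z)=g(Q,\Delta_R;z).
\]
The first equality holds because the posets are isomorphic. The second follows from \eqref{e:g} by induction, on pairing each face $H$ of $R$ with $\Delta_H$. So Corollary~\ref{c:constant} gives
\begin{equation}\label{e:pyramid}
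B_{\Delta_R}-B_R=\sum_{Q\subseteq R}\lambda_{\Delta_Q}\,g(Q,R;z).
\end{equation}

Multiply Proposition~\ref{p:milnor} by $z$ and substitute \eqref{e:AB}. The vertex $0$ contributes nothing, and the other cells come in pairs $R,\Delta_R$ with $c(R)=c(\Delta_R)$. The terms $(-1)^{\dim F}(1-z)^{c(F)}$ cancel in each pair, leaving
\[
z\,e(H^*(F_0))=\sum_{R\neq\emptyset}(-1)^{\dim R}(1-z)^{c(R)-1-\dim R}\big(B_{\Delta_R}-B_R+zB_R\big).
\]
The summand for $R=\emptyset$ would be $-z$, so including it passes to reduced cohomology. By \eqref{e:pyramid} and Corollary~\ref{c:constant}, the coefficient of $\lambda_{\Delta_Q}+z\lambda_Q$ in $z\,e(\widetilde H^{n-1}(F_0))$ is then
\begin{equation}\label{e:coefficient}
\sum_{R\supseteq Q}(-1)^{n-c(R)}(z-1)^{c(R)-1-\dim R}g(Q,R;z).
\end{equation}

All $g$-polynomials of a simplex equal $1$, since it is an iterated pyramid. So $l_Q$ is the alternating sum of the $h$-polynomials over the faces of the simplex, which are indexed by the subsets $I\subseteq\{1,\ldots,n\}$. By \eqref{e:h},
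\[
z^{n-1-\dim Q}l_Q(z^{-1})=\sum_I(-z)^{n-|I|}\sum_{Q\subseteq R\subseteq\R^I}(z-1)^{|I|-1-\dim R}g(Q,R;z).
\]
Summing over $I$ first, by the binomial theorem, gives \eqref{e:coefficient}. By symmetry, \eqref{e:coefficient} equals $l_Q(z)$. This proves the formula.

Since $\nu_0$ vanishes on $Q$, the term $\lambda_Q$ involves only the eigenvalue $1$. The lattice points of $k\Delta_R$ with weight $[0]$ are those of the slices $iR$ for $0\le i\le k$. Hence the $[0]$-part of $h^*(\Delta_R,\nu_0;u)$ is $h^*(R;u)$. By Lemma~\ref{l:chi}, the $[0]$-part of \eqref{e:pyramid} therefore vanishes at $v=1$. By induction on $R$ and homogeneity, $\lambda_{\Delta_R}$ has no $[0]$-part.
\end{proof}

\subsection{The Jordan blocks}
Let $J_{k,\alpha}$ be the number of Jordan blocks of size $k$ and eigenvalue $\alpha$ for the monodromy on $\widetilde H^{n-1}(F_0)$. On the generalized $\alpha$-eigenspace, the weight filtration is the filtration of the nilpotent operator $\log T_u$, centered at $r=n-1$ if $\alpha\ne1$ and at $r=n$ if $\alpha=1$ \cite{Ste}, \cite{SaMHP}. Thus a block of size $k$ contributes
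\[
u^{r-k+1}(1+u^2+\cdots+u^{2k-2})\,\alpha
\]
to $e(\widetilde H^{n-1}(F_0))|_{v=u}$. These polynomials are linearly independent.

\begin{corollary}\label{c:jordan}
For every $k\geq1$,
\[
\sum_\alpha J_{k,\alpha}\,\alpha=\sum_{\substack{Q\in\Gamma_f,\ i\geq0\\ \dim Q+2i=n-k}}\tilde l_{Q,i}\,\big(l^*(\Delta_Q,\nu_0;1)+l^*(Q;1)\big).
\]
The terms $l^*(Q;1)$ give the eigenvalue $1$, and the terms $l^*(\Delta_Q,\nu_0;1)$ give the others. All coefficients on the right are non-negative.
\end{corollary}

\begin{proof}
Set $v=u$ in Theorem~\ref{t:milnor}, divide by $u^2$ and insert \eqref{e:strings}. With $k=n-\dim Q-2i$, the pair $(Q,i)$ contributes
\[
\tilde l_{Q,i}\,\big(u^{n-k}\,l^*(\Delta_Q,\nu_0;1)+u^{n-k+1}\,l^*(Q;1)\big)(1+u^2+\cdots+u^{2k-2}).
\]
These are the contributions of blocks of size $k$, centered at $n-1$ and at $n$ respectively. Non-negativity follows from \eqref{e:strings} and Corollary~\ref{c:constant}.
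\end{proof}

Writing the two parts as generating functions in $k$ gives the two formulas of \cite[Corollary~6.22]{Sta}.

\begin{example}
Let $f=x^5+x^2y^2+y^5$. The vertex $Q=(2,2)$ has $l_Q=1+z$ and $l^*(\Delta_Q,\nu_0;1)=[1/2]$, giving one block of size $2$ with eigenvalue $-1$. Each of the two edges has $l_Q=1$ and
\[
l^*(\Delta_Q,\nu_0;1)=[1/10]+[3/10]+[7/10]+[9/10],
\]
giving four blocks of size $1$. The empty face has $l_\emptyset=z$, giving one block of size $1$ with eigenvalue $1$. The total dimension is $11$, the Milnor number of $f$.
\end{example}

\end{document}
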